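\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{\bfseries The best rank-one approximation ratio of real tensor trains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n$ and $r$, we study the smallest ratio between spectral and Frobenius norm of a real $n\times\dots\times n$ tensor of order $d$ and tensor train rank at most $r$. We show that $n^d$ times its square converges, as $d\to\infty$, to the value of an extremal problem on the group $\Spin(n)$. The limit is finite exactly when $r$ reaches the Hurwitz--Radon dimension $\delta(n)$. It then equals $\delta(n)$ for $n\le8$, and in general lies between $n^{6/5}$ and $n^2$ up to logarithmic factors. The same limit holds for hierarchical tensor formats.
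\end{abstract}

\section{Introduction}

For matrices, the rank decides how poor a best rank-one approximation can be: in rank $r$ the quotient of spectral and Frobenius norm can go down to $r^{-1/2}$, and no further. The same quotient governs rank-one approximation of a tensor $A$, whose relative distance to the rank-one tensors is
\[
\sqrt{1-\|A\|_\sigma^2/\|A\|_F^2}.
\]
Its minimum over a tensor space is the best rank-one approximation ratio of Qi~\cite{Qi}. For real $n\times\dots\times n$ tensors of order $d\ge3$ we denote it by $\mathcal A_d(n)$. It is known that
\begin{equation}\label{eq:known}
n\le n^d\,\mathcal A_d(n)^2\le 100\,nd\log d .
\end{equation}
The left inequality is elementary. Li, Nakatsukasa, Soma and Uschmajew~\cite{LNSU} used the theorem of Hurwitz to show that it is an equality precisely for $n=1,2,4,8$. The right inequality comes from random tensors~\cite{LNSU,KT}. For related results on symmetric tensors and sign tensors see~\cite{AKU,KT,PR}.

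Eisenmann and Uschmajew~\cite{EU} asked how the ratio depends on the rank, and found its exact value for real tensors of canonical rank two. We take up this question for the tensor train format~\cite{Os} and the hierarchical format~\cite{HK}, which are the standard low-rank models in high order. The \emph{TT rank} of $A$ is the largest rank among the unfoldings that separate the first $j$ modes from the others, $1\le j<d$. Let $\mathcal A_{d,r}(n)$ be the minimum of $\|A\|_\sigma/\|A\|_F$ over nonzero real $n\times\dots\times n$ tensors of order $d$ and TT rank at most $r$.

The answer involves the even Clifford algebra $C_n$ of $\R^n$. It has dimension $2^{n-1}$ and contains the compact group $\Spin(n)$. Its smallest nonzero real module has the Hurwitz--Radon dimension $\delta(n)$, given by
\[
\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8,\qquad \delta(n+8)=16\,\delta(n).
\]
For a linear functional $f$ on $C_n$, let $\|f\|_\infty$ and $\|f\|_2$ be its norms as a function on $\Spin(n)$ with Haar probability measure. Let $\rank f$ be the rank of the bilinear form $(a,b)\mapsto f(ab)$. We set
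\[
\mu_r(n)=\min\left\{\frac{\|f\|_\infty^2}{\|f\|_2^2}\colon f\neq0,\ \rank f\le r\right\},
\]
with $\min\emptyset=\infty$. Our main result identifies the asymptotics of the ratio for every dimension and every rank.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $r\ge1$. The sequence $n^d\mathcal A_{d,r}(n)^2$ is nondecreasing in $d$, and
\[
\lim_{d\to\infty}n^d\,\mathcal A_{d,r}(n)^2=\mu_r(n).
\]
The limit is finite if and only if $r\ge\delta(n)$. For $r\ge2^{n-1}$ it equals $2^{n-1}\varrho_n^2$, where $\varrho_n$ is the inradius of the convex hull of $\Spin(n)$ in $C_n$.
\end{thm}

The tensors that realize the limit are iterated Clifford products. They extend the products of complex numbers and quaternions in~\cite{LNSU} to all $n$. The substance of the theorem is that no other tensor train does better, however large its fixed rank. This is proved in section~\ref{sec:proof}. In section~\ref{sec:size} we estimate the limit.

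\begin{thm}\label{thm:size}
There are absolute constants $c,C>0$ such that for $n\ge2$ and $r\ge\delta(n)$,
\[
c\,\frac{n^{6/5}}{\log^2n}\le\mu_r(n)\le C\,n^2\log n .
\]
For $n\le8$ and $r\ge\delta(n)$ one has $\mu_r(n)=\delta(n)$.
\end{thm}

Thus tensor trains of high order miss the elementary bound in~\eqref{eq:known} by a power of $n$, but by a factor that stays bounded in $d$ once $r\ge\delta(n)$. For example,
\[
\mathcal A_{d,r}(5)\sim\sqrt8\cdot5^{-d/2},\qquad \mathcal A_{d,r}(6)\sim\sqrt8\cdot6^{-d/2}\qquad(r\ge8,\ d\to\infty).
\]
Since $\mathcal A_d(n)\le\mathcal A_{d,r}(n)$, we also obtain $n^d\mathcal A_d(n)^2\le Cn^2\log n$ for all $d$. This improves~\eqref{eq:known} when $d$ is large compared with $n$.

Say that a tensor has \emph{tree rank} at most $r$ if its modes are the leaves of some binary tree all of whose edges give unfoldings of rank at most $r$. Choosing a better tree does not change the answer.

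\begin{cor}\label{cor:tree}
Theorem~\ref{thm:main} remains true with tree rank in place of TT rank.
\end{cor}

Two questions are not settled here. We do not determine the growth exponent of $\mu_r(n)$ in $n$. Also, our lower bounds keep $r$ fixed as $d\to\infty$, so we do not prove that the unconstrained quantity $n^d\mathcal A_d(n)^2$ tends to $2^{n-1}\varrho_n^2$.

\subsection*{Notation}

We identify $A$ with the multilinear form $A(x_1,\dots,x_d)=\langle A,x_1\otimes\dots\otimes x_d\rangle_F$. Then $\|A\|_\sigma$ is the maximum of $|A|$ over unit vectors. For independent uniformly distributed unit vectors,
\[
\E\,A(x_1,\dots,x_d)^2=n^{-d}\|A\|_F^2 .
\]

We use standard facts on Clifford algebras, for which see~\cite[Chapter I]{LM}. The Clifford algebra of $\R^n$ is generated by $\R^n$ subject to $x^2=\|x\|^2$. The ordered products $e_S=\prod_{a\in S}e_a$ with $|S|$ even form an orthonormal basis of its even part $C_n$. The group $\Spin(n)$ consists of the products of an even number of unit vectors, and acts orthogonally on $C_n$ by multiplication. For $g\in\Spin(n)$ the elements $ge_S$ again form an orthonormal basis. Hence invariance of Haar measure gives
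\begin{equation}\label{eq:L2}
\|f\|_2^2=2^{1-n}\sum_{|S|\text{ even}}f(e_S)^2 .
\end{equation}

For $x\in\R^n$ we write $\hat x=e_1x\in C_n$. The elements $\hat e_2,\dots,\hat e_n$ generate $C_n$, with the defining relations
\begin{equation}\label{eq:relations}
\hat e_a^2=-1,\qquad \hat e_a\hat e_b=-\hat e_b\hat e_a\quad(a\ne b).
\end{equation}
For unit vectors $x,y$ we have $xy=\hat z\hat y$, where $z=e_1xe_1$ is a unit vector. So $\Spin(n)$ is the set of products of elements $\hat x$ with $\|x\|=1$. The letters $c,C$ in estimates denote positive absolute constants.

\section{Proof of the main result}\label{sec:proof}

Fix $n$ and $r$, and abbreviate $q_d=n^d\mathcal A_{d,r}(n)^2$. In section~\ref{sec:construction} we construct tensors showing $\limsup q_d\le\mu_r(n)$. The converse takes three steps. In section~\ref{sec:slices} we show that $q_d$ is monotone, and that if it is bounded then all slices of an extremal tensor have almost the same norm. In section~\ref{sec:limit} we use Ramsey's theorem to pass from extremal tensors to a random functional on a free algebra. In section~\ref{sec:clifford} we show that the equality of norms forces this functional to respect the relations~\eqref{eq:relations}.

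\subsection{Tensors from Clifford products}\label{sec:construction}

Let $f\ne0$ be a functional of rank at most $r$, and define
\[
A(x_1,\dots,x_d)=f(\hat x_1\cdots\hat x_d).
\]
Each unfolding in the definition of TT rank factors through the form $f(ab)$. So $A$ has TT rank at most $r$, and clearly $\|A\|_\sigma\le\|f\|_\infty$.

A product of $d$ elements chosen uniformly from $\hat e_1,\dots,\hat e_n$ equals $\pm e_S$. Here $S$ is the position after $d$ steps of a random walk on the even subsets of $\{1,\dots,n\}$. The walk stays put with probability $1/n$, and otherwise takes the symmetric difference with $\{1,a\}$ for a uniform $a\ge2$. It is symmetric, irreducible and aperiodic, so $S$ tends to the uniform distribution. By~\eqref{eq:L2}, $n^{-d}\|A\|_F^2\to\|f\|_2^2$. Therefore
\begin{equation}\label{eq:upper}
\limsup_{d\to\infty}q_d\le\mu_r(n).
\end{equation}

The functionals $a\mapsto f(ab)$, $b\in C_n$, form a nonzero $C_n$-module of dimension $\rank f$. Hence $\rank f\ge\delta(n)$. Conversely, a matrix coefficient of a module of dimension $\delta(n)$ has rank at most $\delta(n)$. So $\mu_r(n)$ is finite exactly for $r\ge\delta(n)$.

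For $r\ge2^{n-1}$ the rank condition is void. Write $f=\langle b,\cdot\rangle$ with $\|b\|=1$. Then $\|f\|_2^2=2^{1-n}$ by~\eqref{eq:L2}, and $\|f\|_\infty$ is the support function of the symmetric body $\conv\Spin(n)$ at $b$. This gives $\mu_r(n)=2^{n-1}\varrho_n^2$.

\subsection{Slices of extremal tensors}\label{sec:slices}

For each $d$ choose a minimizer $A_d$, scaled so that $\E A_d^2=1$ and $\|A_d\|_\sigma^2=q_d$. For $L<d$ and $x\in(S^{n-1})^L$, we regard the slice $A_d(x,\cdot)$ as an element of $L^2((S^{n-1})^{d-L})$.

\begin{prop}\label{prop:flat}
The sequence $q_d$ is nondecreasing. If it is bounded, then for each fixed $L$,
\[
\|A_d(x,\cdot)\|_{L^2}\to1\qquad(d\to\infty)
\]
uniformly in $x\in(S^{n-1})^L$.
\end{prop}

\begin{proof}
The slice is a tensor of order $d-L$ and TT rank at most $r$, with squared spectral norm at most $q_d$. By the definition of $q_{d-L}$,
\[
h(x):=\|A_d(x,\cdot)\|_{L^2}^2\le q_d/q_{d-L}.
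\]
The mean of $h$ is $1$, so $q_d\ge q_{d-L}$.

If $q_d$ is bounded, then $\varepsilon=q_d/q_{d-L}-1$ tends to zero. The function $1+\varepsilon-h$ is nonnegative, so its $L^1$ norm equals its mean $\varepsilon$. It lies in a finite-dimensional space of polynomials that does not depend on $d$. Hence it tends to zero uniformly.
\end{proof}

\subsection{A limit functional}\label{sec:limit}

Let $\mathcal F$ be the free real algebra on $t_2,\dots,t_n$. Its basis consists of the words in these letters, including the empty word. For $x=\sum_ax^ae_a$ put
\[
\tilde x=x^1+\sum_{a\ge2}x^at_a\in\mathcal F .
\]
The following extraction is modelled on the spreading models of Brunel and Sucheston~\cite{BS}.

\begin{prop}\label{prop:limit}
Suppose that $q=\lim q_d$ is finite. Then there is a random linear functional $\varphi$ on $\mathcal F$ with the following properties.
\begin{enumerate}
\item[(a)] Almost surely, $|\varphi(\tilde x_1\cdots\tilde x_p)|\le\sqrt q$ for all $p\ge0$ and all unit vectors $x_1,\dots,x_p$.
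\item[(b)] $\E\,\varphi(\tilde x_1\cdots\tilde x_p)^2=1$ for all $p\ge0$ and all unit vectors $x_1,\dots,x_p$.
\item[(c)] Almost surely, the form $(w,w')\mapsto\varphi(ww')$ has rank at most $r$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $m\ge1$. We will choose $L$ depending only on $n,r,m$. Given $L$, use Proposition~\ref{prop:flat} to choose $d>L$ such that all slices satisfy
\begin{equation}\label{eq:flat}
\bigl|\,\|A_d(x,\cdot)\|_{L^2}^2-1\bigr|\le1/m .
\end{equation}
By the rank assumption, these slices lie in the ball of radius $2$ of a Euclidean space of dimension at most $r$. Partition this ball into sets of diameter at most $1/m$, with the number of sets bounded in terms of $r$ and $m$.

For a word $w=t_{a_1}\cdots t_{a_p}$ and a set $I=\{i_1<\dots<i_p\}\subseteq\{1,\dots,L\}$, let $v(w,I)$ be the slice with $e_{a_j}$ in mode $i_j$ and $e_1$ in the remaining modes up to $L$. For $p\le m$, colour each $p$-subset $I$ by the list of partition sets containing $v(w,I)$, where $w$ runs through the words of length $p$. The number of colours is bounded in terms of $n,r,m$.

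By Ramsey's theorem, a sufficiently large $L$ provides a set $K=\{k_1<\dots<k_m\}$ whose $p$-subsets all have the same colour, for each $p\le m$. Define
\[
\varphi_m(w)=v(w,\{k_1,\dots,k_p\})
\]
for words of length $p\le m$, and $\varphi_m(w)=0$ for longer words. These are random variables on $(S^{n-1})^{d-L}$, bounded by $\sqrt q$. Extend $\varphi_m$ linearly to $\mathcal F$.

For unit vectors $x_1,\dots,x_p$ with $p\le m$, let $B_m(x_1,\dots,x_p)$ be the slice with $x_j$ in mode $k_j$ and $e_1$ in the remaining modes up to $L$. Expanding each $x_j$ in the standard basis writes it as a combination of slices $v(w,I)$ with $I\subseteq K$. The coefficients have absolute sum at most $n^{p/2}$. Replacing each $v(w,I)$ by $\varphi_m(w)$ gives
\begin{equation}\label{eq:close}
\|B_m(x_1,\dots,x_p)-\varphi_m(\tilde x_1\cdots\tilde x_p)\|_{L^2}\le n^{p/2}/m .
\end{equation}

The joint laws of $(\varphi_m(w))_w$ are probability measures on a countable product of copies of $[-\sqrt q,\sqrt q]$. This space is compact and metrizable. Let $\varphi$ have a weak subsequential limit law as $m\to\infty$.

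Property (b) follows from~\eqref{eq:flat} and~\eqref{eq:close}. Since $|B_m|\le\sqrt q$, estimate~\eqref{eq:close} also gives the inequality in (a) almost surely for each fixed tuple. A countable dense set of tuples and continuity then give (a).

For (c), fix $p$ and let $m\ge2p$. Since $\tilde e_1=1$, every word of length at most $p$ is a product of exactly $p$ elements $\tilde e_a$. By~\eqref{eq:close}, the matrix $(\varphi_m(ww'))$ indexed by such words is therefore entrywise $L^2$-close to a matrix of values of $B_m$ with $2p$ arguments. The latter factors through the unfolding of $A_d$ after mode $k_p$, so it has rank at most $r$ at every point. All entries are uniformly bounded. Thus every minor of size $r+1$ of the first matrix tends to zero in $L^1$, and the corresponding minor for $\varphi$ vanishes almost surely. There are countably many minors, which proves (c).
\end{proof}

\subsection{The Clifford relations}\label{sec:clifford}

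\begin{prop}\label{prop:clifford}
If $q=\lim q_d$ is finite, then $\mu_r(n)\le q$.
\end{prop}

\begin{proof}
Let $\varphi$ be as in Proposition~\ref{prop:limit}. Take words $w,w'$ and a unit vector $z\perp e_1$. The unit vectors $x_\pm=(e_1\pm z)/\sqrt2$ satisfy $\tilde x_+\tilde x_-=(1-\tilde z^2)/2$. Hence $\varphi(w\tilde x_+\tilde x_-w')$ is the midpoint of
\[
\varphi(ww')\qquad\text{and}\qquad-\varphi(w\tilde z^2w').
\]
By (b), all three random variables have $L^2$ norm one. The parallelogram identity shows that the two endpoints coincide, that is,
\[
\varphi\bigl(w(1+\tilde z^2)w'\bigr)=0\quad\text{almost surely}.
\]

Apply this to all words $w,w'$, with $z=e_a$ and $z=(e_a+e_b)/\sqrt2$ for distinct $a,b\ge2$. Almost surely, $\varphi$ vanishes on the two-sided ideal generated by the elements $t_a^2+1$ and $t_at_b+t_bt_a$. By~\eqref{eq:relations} it descends to a functional $f$ on $C_n$, with $\tilde x$ mapped to $\hat x$.

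Properties (a) and (c) give $\|f\|_\infty^2\le q$ and $\rank f\le r$ almost surely. Property (b) gives $\E f(g)^2=1$ for each $g\in\Spin(n)$, and so $\E\|f\|_2^2=1$. Some realization therefore also satisfies $\|f\|_2\ge1$, which shows $\mu_r(n)\le q$.
\end{proof}

Together with~\eqref{eq:upper} and Proposition~\ref{prop:flat}, this proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
Let $q_d'$ be the analogue of $q_d$ for tree rank. Fixing a mode does not increase the tree rank, so $q_d'$ is nondecreasing as in Proposition~\ref{prop:flat}. Every tensor of TT rank at most $r$ also has bounded tree rank, but the edges at the leaves need separate attention: the tree for a tensor train has leaf edges of rank at most $n$. If $r\ge\delta(n)$, then $r\ge n$ because $\delta(n)\ge n$, and hence $q_d'\le q_d$.

For the lower bound, root a given tree. It has a path from the root to a leaf with $k\ge\log_2d$ subtrees hanging off it. Keep one leaf from each of these subtrees, and fix all other modes at unit vectors for which the mean square does not decrease. Such vectors exist by averaging. The resulting tensor of order $k$ has TT rank at most $r$ when its modes are ordered along the path, and its spectral norm has not increased. So $q_d'\ge q_{\lceil\log_2d\rceil}$. Both the finite and the infinite case now follow from Theorem~\ref{thm:main}.
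\end{proof}

\section{The size of the limit}\label{sec:size}

We now prove Theorem~\ref{thm:size}. Write $\mu(n)=2^{n-1}\varrho_n^2$, so that
\[
\mu(n)\le\mu_r(n)\le\mu_{\delta(n)}(n)\qquad\text{for }r\ge\delta(n).
\]
Section~\ref{sec:upper} treats the upper bound and the dimensions $n\le8$. The lower bound combines an estimate for quartic elements in section~\ref{sec:quartic} with a semigroup argument in section~\ref{sec:semigroup}.

\subsection{The upper bound and small dimensions}\label{sec:upper}

Take a module of dimension $\delta(n)$ with a $\Spin(n)$-invariant inner product and a unit vector $v$. Put $f_u(a)=\langle u,av\rangle$, and let $u$ be a standard Gaussian vector. Then $f_u(g)$ is standard Gaussian for each $g\in\Spin(n)$, so $\E\|f_u\|_2^2=1$.

By the Cartan--Dieudonn\'e theorem, every $g\in\Spin(n)$ is a product of exactly $k=2\lfloor n/2\rfloor$ unit vectors. By multilinearity, $\|f_u\|_\infty$ is at most twice the maximum of $|f_u(x_1\cdots x_k)|$ with all $x_j$ in a $1/(2k)$-net of the sphere. There is such a net with at most $(1+4k)^n$ points. The standard bound for Gaussian maxima yields $\E\|f_u\|_\infty^2\le Cn^2\log n$. Comparing the two expectations gives
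\[
\mu_{\delta(n)}(n)\le Cn^2\log n .
\]

If $u$ is instead uniform on the unit sphere, then $\|f_u\|_\infty\le1$ and $\E\|f_u\|_2^2=1/\delta(n)$. Hence also $\mu_{\delta(n)}(n)\le\delta(n)$.

Next, $\mu(n)$ is nondecreasing in $n$. Indeed, restricting $f$ to a suitable coset $g\Spin(n-1)$ does not decrease its mean square. To obtain $\mu(n)\ge\delta(n)$ for $2\le n\le8$, it therefore suffices to treat $n=2,3,5$.

For $n=2,3$ the spin group is the whole unit sphere of $C_n$. So $\varrho_n=1$, giving $\mu(2)=2$ and $\mu(3)=4$. For $n=5$, the algebra $C_5$ consists of the quaternionic $2\times2$ matrices with norm $\|\cdot\|_F/\sqrt2$, and $\Spin(5)$ consists of the unitary ones. A unit element $b$ has singular values with $\sigma_1^2+\sigma_2^2=2$. Thus
\[
\max_{g\in\Spin(5)}\langle b,g\rangle=\frac{\sigma_1+\sigma_2}{2}\ge\frac1{\sqrt2},
\]
and $\mu(5)\ge8$.

\subsection{A bound for quartic elements}\label{sec:quartic}

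From now on let $n\ge4$. Let $\Lambda^j$ be the span of the $e_S$ with $|S|=j$. For $z\in\Lambda^2$ we have
\[
z^2=-\|z\|^2+z\wedge z,\qquad z\wedge z\in\Lambda^4 .
\]
The condition in the next proposition is the degree-four semidefinite constraint for quartic Clifford polynomials; compare~\cite{HO}. It is closely tied to sums-of-squares composition formulas, and the resulting exponent $6/5$ agrees with that in the lower bound for integer formulas in~\cite{HWY}.

\begin{prop}\label{prop:quartic}
If $\phi\in\Lambda^4$ satisfies $\langle\phi,z\wedge z\rangle\le\|z\|^2$ for all $z\in\Lambda^2$, then $\|\phi\|^2\le9n^{14/5}$.
\end{prop}

The proof uses a recent multiplicativity theorem. For complex tensors $T,T'$ of equal order, let $T\boxtimes T'$ be their Kronecker product, in which corresponding modes are merged. Put
\[
\gamma(T)=\|T\boxtimes\overline T\|_\sigma^{1/2},
\]
with the spectral norm taken over complex vectors. It is proved in~\cite{Mult} that $\gamma$ dominates the spectral norm and is multiplicative. In particular, for complex tensors of equal order,
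\begin{equation}\label{eq:mult}
\|T_1\boxtimes\dots\boxtimes T_m\|_\sigma\le\gamma(T_1)\cdots\gamma(T_m).
\end{equation}

For a matrix $G$ on $\R^{n_1}\otimes\R^{n_2}$, the partial transpose is defined by $G^\Gamma_{ab,a'b'}=G_{ab',a'b}$.

\begin{lm}\label{lm:transpose}
Let $G=BB^T$, where $B$ is a real matrix with rows indexed by the pairs $(a,b)$. View $B$ also as a tensor of order three. Then
\[
|\tr (G^\Gamma)^3|\le\gamma(B)^3(\tr G)^{3/2}
\qquad\text{and}\qquad
\gamma(B)^2\le4\max_{X,Y}\|B^T(X\otimes Y)B\|_F,
\]
where $X,Y$ range over real positive semidefinite matrices of Frobenius norm at most one.
\end{lm}

\begin{proof}
With $k$ taken modulo $3$,
\[
\tr(G^\Gamma)^3=\sum_{a_k,b_k,c_k}\ \prod_{k=1}^3B_{a_kb_{k+1}c_k}\ \prod_{k=1}^3B_{a_{k+1}b_kc_k}.
\]
Each factor of the first product shares exactly one index with each factor of the second. So the sum is the value of a Kronecker product of three mode permutations of $B$ at three vectors of norm $\|B\|_F=(\tr G)^{1/2}$. Permuting modes does not change $\gamma$, and~\eqref{eq:mult} gives the first inequality.

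By definition, $\gamma(B)^2$ is the maximum of $|\langle B,(X\otimes Y\otimes Z)B\rangle_F|$ over complex matrices of Frobenius norm one. Singular value decompositions of $X,Y,Z$ and the Cauchy--Schwarz inequality show that they may be taken positive semidefinite. Then $X\preceq X+\overline X=2\operatorname{Re}X$, and likewise for $Y$. Replace $X$ and $Y$ by these real matrices and maximize over $Z$ to get the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quartic}]
Extend the coefficients of $\phi$ to an alternating array $\phi_{aba'b'}$, and define
\[
G_{ab,a'b'}=2\delta_{aa'}\delta_{bb'}-\phi_{aba'b'} .
\]
For a real matrix $Z$, the element $z=\sum_{a\ne b}Z_{ab}e_ae_b$ satisfies
\[
\|z\|^2\le2\|Z\|_F^2,\qquad \langle\phi,z\wedge z\rangle=\sum Z_{ab}Z_{a'b'}\phi_{aba'b'} .
\]
So the hypothesis gives $G\succeq0$. Since $\phi$ is alternating, $G^\Gamma=4I-G$. Both properties pass to the compression $G_{U,V}$ of $G$ to $U\otimes V$, for any subspaces $U,V\subseteq\R^n$. Let
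\[
\kappa=\max_{U,V\ne0}\frac{\tr G_{U,V}^2}{(\dim U\dim V)^{7/5}} .
\]
We will show that $\kappa\le204$. This suffices, because $24\|\phi\|^2\le\tr G^2\le\kappa n^{14/5}$.

Choose maximizing subspaces $U,V$. Write $H=G_{U,V}=BB^T$, $p=\dim U\dim V$ and $s=\tr H^2=\kappa p^{7/5}$. From $H^\Gamma=4I-H$ we get $\tr H=2p$. Also $\tr H^3\ge s^2/(2p)$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{eq:cubic}
-\tr(H^\Gamma)^3=\tr H^3-12s+32p\ge\frac{s^2}{2p}-12s .
\end{equation}

To bound the left side, let $P,Q$ be orthogonal projections onto subspaces of $U,V$ of dimensions $i,j$. The definition of $\kappa$ gives
\[
\|B^T(P\otimes Q)B\|_F\le\sqrt\kappa\,(ij)^{7/10}.
\]
Let $X\succeq0$ act on $U$, with $\|X\|_F\le1$ and eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, followed by zero. Then $X=\sum_i(\lambda_i-\lambda_{i+1})P_i$ with projections $P_i$ of rank $i$. Summation by parts and the Cauchy--Schwarz inequality show that
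\[
\sum_i(\lambda_i-\lambda_{i+1})\,i^{7/10}\le\sum_i\lambda_i\,i^{-3/10}\le\sqrt{5/2}\,(\dim U)^{1/5}.
\]
Decompose $Y$ in the same way and apply the triangle inequality. Lemma~\ref{lm:transpose} then yields $\gamma(B)^2\le10\sqrt\kappa\,p^{1/5}$, and therefore
\[
|\tr(H^\Gamma)^3|\le90\,\kappa^{3/4}p^{9/5}.
\]
Combining this with~\eqref{eq:cubic} and dividing by $p^{9/5}$, we obtain $\kappa^2/2\le12\kappa+90\kappa^{3/4}$. Thus $\kappa\le204$.
\end{proof}

\subsection{The lower bound}\label{sec:semigroup}

Proposition~\ref{prop:quartic} implies a pointwise estimate for every functional on $C_n$.

\begin{prop}\label{prop:hessian}
Every linear functional $f$ on $C_n$ satisfies
\[
\sum_{|S|=4}f(e_S)^2\le C\,n^{14/5}\log^2n\;\|f\|_\infty^2 .
\]
\end{prop}

Let $\mathcal K=\conv\Spin(n)$. This is a compact convex semigroup containing $0$. The next lemma turns bounds on two semigroups in $\mathcal K$ into a bound on their generator, at the cost of a logarithm. The use of analytic continuation is in the spirit of Pisier's work on $K$-convexity~\cite{Pi}.

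\begin{lm}\label{lm:log}
Let $h\in\Lambda^4$, and suppose that $e^{t(h-1)}$ and $e^{t(-h-1)}$ lie in $\mathcal K$ for all $t\ge0$. Then $|f(h)|\le C\log n\,\|f\|_\infty$ for every linear functional $f$.
\end{lm}

\begin{proof}
Assume $\|f\|_\infty=1$, extend $f$ to the complexification of $C_n$, and consider the entire function $F(\zeta)=f(e^{\zeta h})$. By hypothesis, $\log|F(\zeta)|\le|\zeta|$ for real $\zeta$.

Multiplication by $h$ is a symmetric operator on $C_n$, and the elements of $\mathcal K$ act as contractions. So the spectrum of $h$ lies in $[-1,1]$, and $\|e^{\zeta h}\|\le e^{|\zeta|}$. Since $|f(e_S)|\le1$ for all even $S$, we also have $|f(a)|\le2^{n/2}\|a\|$. It follows that $\log|F(\zeta)|\le2n$ for $|\zeta|=n$.

On the upper half of the disc $|\zeta|<n$, write $\zeta=x+iy=\rho e^{i\theta}$ and define
\[
u(\zeta)=\frac2\pi\Bigl(y\log\frac n\rho+x\bigl(\tfrac\pi2-\theta\bigr)\Bigr),
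\qquad
\omega(\zeta)=\frac2\pi\arg\frac{n+\zeta}{n-\zeta}.
\]
Both functions are bounded, nonnegative and harmonic; the first is $\frac2\pi\operatorname{Im}(\zeta\log(in/\zeta))$. On the diameter $u=|x|$, and on the open semicircle $\omega=1$. Moreover,
\[
u\le\rho\,(1+\log(n/\rho)),\qquad \omega\le\tfrac4\pi\arcsin(\rho/n)\le2\rho/n .
\]
The maximum principle for the subharmonic function $\log|F|$ gives
\[
\log|F(\zeta)|\le u(\zeta)+2n\,\omega(\zeta)\le\rho\bigl(5+\log(n/\rho)\bigr).
\]
The same bound holds in the lower half of the disc. So $F$ is bounded by an absolute constant on the circle $\rho=1/\log n$. Cauchy's estimate for $F'(0)=f(h)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hessian}]
Consider the compact convex set
\[
\mathcal D=\conv\bigl(\{0\}\cup\{z\wedge z\colon z\in\Lambda^2,\ \|z\|=1\}\bigr)\subseteq\Lambda^4 .
\]
By Proposition~\ref{prop:quartic}, its polar lies in the ball of radius $3n^{7/5}$. By the bipolar theorem, $\mathcal D$ contains the ball of radius $1/(3n^{7/5})$ about the origin.

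For $z\in\Lambda^2$ and real $s$ we have $e^{sz}\in\Spin(n)$, so $\cosh(sz)\in\mathcal K$. Hence for $t\ge0$,
\[
e^{tz^2}=\lim_{N\to\infty}\cosh\bigl(\sqrt{2t/N}\,z\bigr)^N\in\mathcal K .
\]
An element $h\in\mathcal D$ has the form $\sum_k\lambda_kz_k\wedge z_k$ with $\|z_k\|=1$, $\lambda_k\ge0$ and $\sum_k\lambda_k\le1$. Then
\[
h-1=\sum_k\lambda_kz_k^2-\Bigl(1-\sum_k\lambda_k\Bigr).
\]
The Lie product formula shows that $e^{t(h-1)}\in\mathcal K$ for all $t\ge0$.

Lemma~\ref{lm:log} thus applies to every $h\in\Lambda^4$ of norm $1/(3n^{7/5})$. Maximizing $|f(h)|$ over these $h$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
By section~\ref{sec:upper}, only the lower bound for $n\ge4$ remains. Apply Proposition~\ref{prop:hessian} to the functional $a\mapsto f(ga)$, which has the same supremum norm as $f$, and integrate over $g\in\Spin(n)$. Each function $g\mapsto f(ge_S)^2$ has integral $\|f\|_2^2$. Therefore
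\[
\binom n4\|f\|_2^2\le C\,n^{14/5}\log^2n\;\|f\|_\infty^2 ,
\]
which shows that $\mu(n)\ge c\,n^{6/5}/\log^2n$.
\end{proof}

\end{document}
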